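\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Systems in a magnetic field with one or two integrals\\ of the cylindrical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integrable systems of the cylindrical type in $\mathbb{E}_3$ are defined by three commuting functions
\begin{gather*}
H=\tfrac12\big(\vec p+\vec A(\vec x)\big)^2+W(\vec x),\\
X_1=\tfrac12(p_\phi^A)^2+s_1\cdot p^A+m_1,\qquad X_2=\tfrac12(p_z^A)^2+s_2\cdot p^A+m_2 .
\end{gather*}
We classify, locally, all Hamiltonians that admit the integral $X_2$, with no second integral assumed. They form four families containing arbitrary functions and thirteen families with finitely many parameters. The list is the same in quantum mechanics. We also prove that in a nonconstant magnetic field two integrals $X_1$, $X_2$ commute automatically if they are analytic and single valued around the axis.
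\end{abstract}

\section{Introduction}

This article concerns the classification of Hamiltonian systems in a magnetic field that possess integrals of motion quadratic in the momenta. A system with three degrees of freedom is integrable if it has three independent integrals $H,X_1,X_2$ with
\begin{equation}\label{three}
\{H,X_1\}=0,\qquad \{H,X_2\}=0,\qquad \{X_1,X_2\}=0 .
\end{equation}
For scalar potentials the search for such systems goes back to \cite{MSVW}; see the review \cite{MPW} and the correction \cite{Snobl}.

With a magnetic field in the plane, integrals of Cartesian and polar type were treated in \cite{DGRW,McW}, while the parabolic type is still open \cite{EM}. In $\mathbb{E}_3$ the Cartesian case is due to Zhalij \cite{Zhalij}. The cylindrical case, our starting point, was solved by Fournier, \v{S}nobl and Winternitz \cite{FSW} and quantized in \cite{KS}. Later work allowed more general leading terms in $X_1$, of generalized cylindrical \cite{KMS}, elliptic cylindrical \cite{HKMS} and parabolic cylindrical \cite{KMS2} type. These three-dimensional classifications prescribe the leading terms of two integrals and impose all three equations \eqref{three}.

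Here we solve the single equation $\{H,X_2\}=0$, where $X_2$ has the leading term $\frac12(p_z^A)^2$. The result is Theorem~\ref{T1}. It covers every system with such an integral, whether its other integrals are quadratic, of higher order or absent. We then return to the cylindrical pair. Theorem~\ref{T2} shows that for single valued integrals the last equation in \eqref{three} follows from the first two, unless the field is constant.

\section{Formulation of the problem}

We consider
\begin{equation}\label{H}
H=\tfrac12(p^A)^2+W(\vec x),\qquad p^A=\vec p+\vec A(\vec x),
\end{equation}
and regard the magnetic field as the 2-form $B=\dd A$, so that $\{p_i^A,p_j^A\}=-B_{ij}$. Vector fields act on functions as derivations, and $\flat$ lowers an index. Let $\xi$ be a Killing vector. Collecting powers of the velocity $v$ in $\dot X$, we see that $X=\frac12(\xi\cdot p^A)^2+s\cdot p^A+m$ is an integral if and only if
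\begin{equation}\label{det}
v\cdot\nabla_v s=(\xi\cdot v)B(\xi,v)\ \text{ for all } v,\qquad \dd m=\iota_sB+(\xi W)\,\xi^\flat,\qquad sW=0 .
\end{equation}
These are the determining equations of \cite{MSW} for this leading term. In cylindrical coordinates $r,\phi,z$ the integrals $X_1$ and $X_2$ correspond to $\xi=\pd_\phi$ and $\xi=\pd_z$. They are one half of the integrals of \cite{FSW}.

In Sections~\ref{Sred}--\ref{S4} all functions are smooth on a coordinate box, which we shrink whenever convenient. We may thus assume that a function vanishes identically or nowhere, and that linear independence persists on smaller boxes. Accordingly, ``locally'' means near each point of a dense open set.

We write $\spn{\cdots}$ for a span over constants, and $c,c_1,\dots$ for constants whose values may change. We put $\q=(x,y)$, $J(v_1,v_2)=(-v_2,v_1)$, $\pd_\phi=x\pd_y-y\pd_x$ and $E=x\pd_x+y\pd_y$. From now on $\nabla$ is the gradient in $x,y$.

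\section{Reduced determining system}\label{Sred}

For $\xi=\pd_z$ the first equation in \eqref{det} has the known solution \cite{KMS,HKMS}
\[
s_2=K-u(x,y)\pd_z,\qquad K=\alpha(z)\pd_x+\beta(z)\pd_y+\omega(z)\pd_\phi,\qquad \iota_{\pd_z}B=(K')^\flat-\dd u .
\]
Thus $K(z)$ is a curve in the Euclidean algebra $\mathfrak e_2$. We denote its translation part by $t=(\alpha,\beta)$. The form $B-\dd(K^\flat+u\,\dd z)$ is closed and annihilated by $\pd_z$, so it equals $b(x,y)\,\dd x\wedge\dd y=\dd A^0$ for a planar form $A^0$. The Cartesian components of the field are therefore
\begin{equation}\label{B}
(B^x,B^y)=J(K'-\nabla u),\qquad B^z=b+2\omega .
\end{equation}
Choose the gauge $A=A^0+K^\flat+u\,\dd z$ and put $\pi=(p_x,p_y)+A^0$. Then
\begin{equation}\label{NF}
X_2=\tfrac12p_z^2+K\cdot\pi+U,\qquad H-X_2=\tfrac12\pi^2+up_z+V,\qquad W=U+V-\tfrac12|K|^2-\tfrac12u^2
\end{equation}
for some functions $U,V$ of $x,y,z$. Since $\{\pi_x,\pi_y\}=-b$, the functions $X_2$ and $H-X_2$ commute if and only if
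\begin{equation}\label{red}
\nabla U=bJK-uK',\qquad V_z=-Ku,\qquad KV=uU_z .
\end{equation}
The first equation determines $U$ up to a term $U_0(z)$. It is solvable exactly when
\begin{equation}\label{curl}
Kb+D_{K'}u=0,
\end{equation}
where $D_\eta u=\operatorname{div}(uJ\eta)$, that is, $D_{\pd_x}=\pd_y$, $D_{\pd_y}=-\pd_x$, $D_{\pd_\phi}=-(E+2)$.

Let $k$, $a$, $\Omega$ be primitives of $K$, $\alpha$, $\omega$. Then $V=V_0(x,y)-ku$, and the last equation in \eqref{red} becomes
\begin{equation}\label{main}
KV_0=Kku+uU_z .
\end{equation}
The free function $U_0$ enters \eqref{main} only through $uU_0'$. Hence, when the other terms are expanded in independent functions of $z$, equation \eqref{main} says that their coefficients balance modulo $\spn u$.

Let $\kk\subset\mathfrak e_2$ be the span of the values of $K$, and let $d=\dim\kk$. We call nonconstant functions $T$, $f$ of one variable an \emph{elliptic pair} if
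\[
(T'''/T')'=CT',\qquad (f'''/f')'=Cf'
\]
with the same constant $C$. Equivalently, $T'^2$ and $f'^2$ are polynomials of degree at most three in $T$ and $f$, with equal cubic coefficients.

\begin{theorem}\label{T1}
If $H$ admits an integral $X_2$, then locally, up to a gauge transformation, an isometry of the $xy$-plane and a shift of $z$, it is given by \eqref{NF} and \eqref{red} with $(K,u,b)$ in one of the following families or in Table~\ref{tab}.
\begin{enumerate}[label=\Roman*.]
\item $K=0$, with $u$ and $b$ arbitrary.
\item $u=0$, with $K$ arbitrary and $Kb=0$.
\item $K=f'(z)\xi$, $u=T'(\vartheta)/|\xi|^2$, $b=0$, where $T,f$ is an elliptic pair.
\item $K=f'(z)\xi$ with $f''=\lambda f'$, $\xi^2u=cu$ and $\xi b=-\lambda D_\xi u$.
\end{enumerate}
Here $\xi=\pd_\vartheta$, where $\vartheta=x$ or $\vartheta=\phi$. Conversely, for each listed triple the system \eqref{red} is solvable by quadratures, and every solution gives a Hamiltonian with the integral $X_2$.
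\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlll}
\hline
 & $u$ & $b$ & conditions\\ \hline
1 & $u_0$ & $b_0$ & $\omega'=0$, \ $u_0^2t''-u_0b_0Jt'+Nt=\omega J\mathbf n$\\
2 & $\gamma x$ & $\gamma\lambda y$ & $\alpha'=-2\lambda\alpha$, \ $\beta'=\lambda\beta$\\
3 & $\gamma\ee^{\nu x}$ & $lu+b_0$ & $\alpha'=n\alpha$, \ $\beta'=l\alpha$, \ $\nu\ne0$\\
4 & $T'(x)$ & $lu$ & $\beta'=l\alpha$, \ $T,a$ an elliptic pair\\
5 & $u_0+\gamma x-\beta b/n$ & $S'(y)$ & $\alpha=nz$, \ $\beta'=0$, \ $S''''+cS''+\gamma n^3\beta^{-4}S=0$\\
6 & $\Phi_1'(x)+\Phi_2'(y)$ & $l\Phi_1'-n\Phi_2'$ & $\alpha'=n\beta$, \ $\beta'=l\alpha$, \ $\Phi_1''=cl\Phi_1$, \ $\Phi_2''=cn\Phi_2$, \ $nl\neq0$\\
7 & $\gamma r^2+u_0$ & $lu+b_0$ & $\omega'=0$, \ $t'=lJt$\\
8 & $\gamma x$ & $b_0+3\gamma(\lambda y+\frac12lr^2)$ & $\alpha'=-\lambda\alpha+n\omega$, \ $\omega'=l\alpha+\lambda\omega$\\
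9 & $\gamma x$ & $3\gamma\lambda y$ & $\alpha'=-2\lambda\alpha$, \ $\omega'=\lambda\omega$\\
10 & $\gamma x$ & $b_0$ & $\alpha=nz$, \ $\beta'=\omega'=0$, \ $\omega\ne0$\\
11 & $\gamma xy$ & $b_0+\frac12\gamma\lambda(x^2+9y^2)$ & $\alpha'=-\lambda\alpha$, \ $\omega'=2\lambda\omega$\\
12 & $\gamma x/y^3$ & $-l\gamma/y^3$ & $\omega=\gamma/z^3$, \ $\alpha'=l\omega$\\
13 & $\gamma x/y^3$ & $-l\gamma/y^3$ & $\alpha=l\Theta(z)$, \ $\omega=\Theta'$, \ $\gamma\Theta'^2=8\Theta^2(c-\Theta)$\\ \hline
\end{tabular}
\caption{The families with $u\ne0$ and $d\ge2$. In rows 2--6, $\omega=0$. In rows 8, 9 and 11--13, $\beta=0$. The constants $u_0,b_0,c,l,n,\gamma,\lambda,\nu$ are arbitrary as long as $u\neq0$ and $d\ge2$. In row 1, $\mathbf n$ is a constant vector and $N$ is a constant symmetric matrix, scalar if $\omega\ne0$. Families may overlap.}
\label{tab}
\end{table}

We call $u$ \emph{one-dimensional} if $u=u(x)$ after a rotation. The proof splits into four cases:
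\begin{enumerate}[label=\arabic*)]
\item $u=0$ or $d\le1$;
\item $d\ge2$ and $u\ne0$ is one-dimensional;
\item $d\ge2$, $u$ is not one-dimensional, and $K'=LK$ for a constant linear map $L$ of $\kk$;
\item $d\ge2$, $u$ is not one-dimensional, and no such $L$ exists.
\end{enumerate}
Two facts will be used repeatedly when $d\ge2$. The derivatives of a function along $\kk$ determine its gradient. Moreover, either $\kk$ is the plane of translations, or it contains a rotation and a translation and then generates $\mathfrak e_2$.

\section{Solutions for Case 1: $u=0$ or $d\le1$}

If $u=0$, equations \eqref{red} and \eqref{curl} say that $V=V(x,y)$ and $KV=Kb=0$. This is family II. If $u\ne0$ and $K=0$, then $U$ is constant and $V(x,y)$ is arbitrary. This is family I.

Now let $u\neq0$ and $K=f'\xi\neq0$, so that \eqref{curl} reads $f'\xi b+f''D_\xi u=0$. If $f''=\lambda f'$, then $U=f'G(x,y)+U_0$. The coefficients of $ff'$ and $f'$ in \eqref{main} give $\xi^2u=cu$ and $\xi V_0=u(\lambda G+c_1)$. This is family IV.

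Otherwise $\xi b=D_\xi u=0$. Then $u=T'(\vartheta)/|\xi|^2$ and $U=f'G-f''T+U_0$, where $\nabla G=bJ\xi$. Equation \eqref{main} becomes
\[
\frac{\xi V_0}{u}-f\frac{T'''}{T'}+T\frac{f'''}{f'}-G\frac{f''}{f'}=\frac{U_0'}{f'} .
\]
Differentiation in $z$ and along $J\xi$ gives $b=0$. Differentiation in $z$ and $\vartheta$ shows that $T,f$ is an elliptic pair. Under these conditions the variables separate, and $V_0$, $U_0$ follow by quadratures. This is family III.

\section{Solutions for Case 2: $d\ge2$, $u=u(x)$}

In this section $T$ is a primitive of $u$.

\subsection{Case 2a: $u$ constant}

By \eqref{curl}, $Kb=2\omega'u$. If $\omega=0$, then $b$ is constant. If $\omega\neq0$, then $\xi b$ is constant for all $\xi\in\kk$, so all commutators annihilate $b$, and again $b$ is constant. Thus $\omega'=0$ and
\[
U=-\tfrac12b\omega r^2+(bJt-ut')\cdot\q+U_0 .
\]
By \eqref{main}, $\xi V_0$ is affine for every $\xi$ in the algebra generated by $\kk$. Hence $V_0=\frac12\q\cdot N\q+\mathbf n\cdot\q+c$, with $N$ scalar if $\omega\ne0$. The terms of \eqref{main} linear in $\q$ give row 1, and the remaining terms determine $U_0$.

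\subsection{Case 2b: $u'\ne0$, $\omega=0$}\label{S2b}

Here $\alpha,\beta$ are independent and \eqref{curl} reads $\alpha b_x+\beta b_y=\beta'u'$. Therefore
\[
\beta'=l\alpha+\lambda\beta,\qquad b_x=lu',\qquad b_y=\lambda u' .
\]

\begin{enumerate}[label=\arabic*),leftmargin=*]
\item $\lambda\ne0$. Then $u''=0$, and after a translation $u=\gamma x$, $b=\gamma(lx+\lambda y)$. Equation \eqref{main} is
\[
\alpha V_{0x}+\beta V_{0y}=\tfrac12\gamma^2x\big[-(\alpha''+l\beta')x^2-2\lambda\beta'xy+\lambda\alpha'y^2\big]+uU_0' .
\]
It forces $\alpha'=n_1\alpha+n_2\beta$. The coefficients of $y^2$, $xy$, $x^2$ in $V_{0xy}=V_{0yx}$ give in turn $n_2=0$, $n_1=-2\lambda$, $l=0$. Then $V_0=-\frac12\gamma^2\lambda^2x^2r^2$ is a solution. This is row 2.

\item $\lambda=0$, $\alpha'=0$. After exchanging the axes and shifting $z$, we are in the case $\gamma=0$ of
\begin{equation}\label{nil}
K=nz\pd_x+\beta\pd_y,\qquad u=\gamma x+v(y),\qquad n,\beta\text{ nonzero constants}.
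\end{equation}
We solve this for all $\gamma$, for later use. Equation \eqref{curl} gives $b=S'(y)$ and $v=u_0-\beta S'/n$. Then $U_z=nS+U_0'$ and $Kku=\beta^2zv''$. After a constant is absorbed in $S$, equation \eqref{main} amounts to
\[
nV_{0x}=\beta^2(v''+cu),\qquad \beta V_{0y}=nuS .
\]
The compatibility condition of this system is the equation for $S$ in row 5.

\item $\lambda=0$, $\alpha'\ne0$. Now $b=lu+b_0$ and
\begin{equation}\label{2b}
\alpha V_{0x}+\beta V_{0y}=\alpha au''+u\big[U_0'-(\alpha''+l^2\alpha)T-lb_0\alpha x+b_0\alpha'y\big].
\end{equation}
In particular $\alpha V_{0xy}+\beta V_{0yy}=b_0\alpha'u$.

Let $b_0\ne0$. Then $\alpha'=n\alpha+n_2\beta$, $V_{0xy}=nb_0u$ and $V_{0yy}=n_2b_0u$. Hence $n_2=0$, $n\ne0$ and $\beta=\beta_0+l\alpha/n$ with $\beta_0\ne0$. Expanding \eqref{2b} in $1,\alpha,\alpha^2$ we find $V_{0y}\in\spn u$, so $u=\gamma\ee^{\nu x}$. Conversely, $V_0=nb_0yu/\nu+V_1(x)$ solves \eqref{2b} for a suitable $V_1$. This is row 3.

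Let $b_0=0$, so that $V_{0y}=c$. Divide \eqref{2b} by $\alpha u$, apply $\pd_x\pd_z$, and divide by $\alpha u$ again. This gives the necessary and sufficient condition
\begin{equation}\label{2b2}
c\,\frac{(\beta/\alpha)'}{\alpha}\cdot\frac{(1/u)'}{u}=\frac{(u''/u)'}{u}-\frac{(\alpha''/\alpha)'}{\alpha}.
\end{equation}
For $c=0$ we obtain row 4.

Suppose $c\ne0$. One of the two nonzero fractions on the left of \eqref{2b2} must be constant, and so must the term on the right in the same variable. In the variable $x$ this would give $u=c_1|x-x_0|^{-1/2}$, for which $(u''/u)'/u$ is not constant. In the variable $z$ it gives $\alpha=(la+\beta_0)/(c_1a+c_2)$ with $c_1\ne0$, while $\alpha^2$ is a polynomial in $a$. Then $\alpha$ is constant, contrary to assumption.
\end{enumerate}

\subsection{Case 2c: $u'\ne0$, $\omega\ne0$}

We begin with an observation that is also needed in Case 4.

\begin{lemma}\label{pole}
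Let $d\ge2$ and $\omega\ne0$, and let $u,b,U$ be rational in $x,y$. If $b$ has no pole on the line $x=0$, then $u$ cannot have a pole of order exactly two there.
\end{lemma}

\begin{proof}
Suppose it has. By \eqref{red}, $U$ has at most a simple pole, so $uU_z$ has a pole of order at most three. By \eqref{main}, $\nabla V$ is rational. Since $V_{xz}=-\pd_x(Ku)$ has a pole of order four, $V_x$ has one of order at least four for some $z$. The pole of $V_y$ has lower order, because $V_{xy}=V_{yx}$. Thus $KV$ has a pole of order at least four, contradicting $KV=uU_z$.
\end{proof}

Choose the origin for the moment so that $\pd_\phi\in\kk$, and let $e\in\kk$ be a nonzero translation. By \eqref{curl}, $b_\phi$ and $eb$ depend only on $x$. Hence $(Je)b=[e,\pd_\phi]b$ is affine in $y$, and $b$ is quadratic in $y$. The condition $\pd_yb_\phi=0$ then gives $b\in\spn{1,y,r^2}$. For an arbitrary origin we thus have $b=b_0+b_1y+b_2r^2+b_3x$, and \eqref{curl} becomes
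\begin{equation}\label{2c}
b_3\alpha+b_1\beta+(2b_2\alpha+b_1\omega)x+(2b_2\beta-b_3\omega)y=\beta'u'+\omega'(xu'+2u).
\end{equation}
We claim that $u''=0$.
\begin{itemize}[leftmargin=*]
\item If $\omega'\ne0$, then \eqref{2c} at a fixed $z$ shows that $u$ is an affine function plus $c/(x-x_0)^2$. Lemma~\ref{pole} gives $c=0$.
\item If $\omega'=0$ and $\beta'\ne0$, then $b_2=b_3=0$ and $\beta'u'=b_1(\beta+\omega x)$. For $u''\ne0$ we would get $u'/u''=x+\beta/\omega$, so $\beta$ would be constant.
\item If $\omega'=\beta'=0$, then $b$ is constant, and a shift of $x$ makes $\beta=0$. Equation \eqref{main} reads
\[
\alpha V_{0x}+\omega V_{0\phi}=(\alpha-\omega y)(a-\omega zy)u''-\omega^2zxu'+u(U_0'-\alpha''T+b\alpha'y).
\]
So $V_{0x}$ and $V_{0\phi}$ are quadratic in $y$. Suppose $u''\ne0$. The terms in $y^2$ show that $\alpha$ is affine and that $V_{0x}=cu''y^2+\cdots$ with $c\ne0$. The coefficient of $y^3$ in $V_{0y}=(V_{0\phi}+yV_{0x})/x$ is then $cu''/x$. It must be constant, so $u$ is a cubic polynomial. But the terms in $z^3$ give $u''\in\spn u$, a contradiction.
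\end{itemize}
We may therefore put $u=\gamma x$. Then $Kku=-\gamma\Omega(\beta+\omega x)$, and \eqref{2c} becomes
\begin{equation}\label{2c2}
2b_2\beta=b_3\omega,\qquad 3\gamma\omega'=2b_2\alpha+b_1\omega,\qquad \gamma\beta'=b_3\alpha+b_1\beta .
\end{equation}
By \eqref{main}, $V_0$ is a polynomial, since $\kk$ generates $\mathfrak e_2$. Write $b_1=3\gamma\lambda$ and $2b_2=3\gamma l$.

\begin{enumerate}[label=\arabic*),leftmargin=*]
\item $\beta\ne0$. If $b_2\ne0$, then \eqref{2c2} gives $\beta\in\spn\omega$ and $\omega'=3\omega'$, and $K$ is constant. This contradicts $d\geq2$. Hence $b_2=b_3=0$, $\omega'=\lambda\omega$ and $\beta'=3\lambda\beta$. At $x=0$ equation \eqref{main} reads
\[
(\alpha-\omega y)V_{0x}(0,y)+\beta V_{0y}(0,y)=-\gamma\Omega\beta .
\]
Since $\Omega\beta\notin\spn\beta$, we have $V_{0x}(0,y)\not\equiv0$. Two values of $y$ then give $\alpha,\omega\in\spn{\beta,\Omega\beta}$. For $\lambda\ne0$ this would mean $\ee^{\lambda z}\in\spn{\ee^{3\lambda z},\ee^{4\lambda z}}$. So $\lambda=0$ and, after a shift, $\alpha=nz$. This is row 10, with the solution
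\[
V_0=-\frac{\gamma\omega}{n}\Big(\beta x+\frac{\omega r^2}2\Big)-\frac{\gamma nb_0}{2\omega}x^2 .
\]

\item $\beta=0$. Then $b_3=0$ and $\omega'=l\alpha+\lambda\omega$. In the coordinates $\varrho=r^2/2$ and $y$ we have $K=x(\alpha\pd_\varrho+\omega\pd_y)$. Equation \eqref{main} becomes $\alpha V_{0\varrho}+\omega V_{0y}=\gamma(U_z-\omega\Omega)$, where
\[
U_{z\varrho}=-b\omega'-\gamma\alpha''+\gamma\omega''y,\qquad U_{zy}=b\alpha'-2\gamma\omega''\varrho+\gamma\alpha''y .
\]
It is solvable exactly when both expressions are combinations of $\alpha$ and $\omega$, and the coefficient of $\omega$ in the first equals that of $\alpha$ in the second.

In particular $\omega'',\alpha''\in\spn{\alpha,\omega}$. If $b\ne0$, it follows that $\alpha'\in\spn{\alpha,\omega}$. If $b=0$, then $\omega$ is constant and the equality of coefficients gives $\alpha''=0$. In both cases $\alpha'=n_1\alpha+n\omega$, and the equality of coefficients becomes
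\[
(n_1+\lambda)\big[b_0+\gamma n+\gamma l\varrho+\gamma(n_1+2\lambda)y\big]=0 .
\]
The first factor gives row 8. If it is nonzero, then $l=0$, $n_1=-2\lambda\ne0$ and $b_0=-\gamma n$. A shift of $y$ removes $n$ and $b_0$ together and gives row 9.
\end{enumerate}

\section{Solutions for Case 3: $K'=LK$}

\subsection{Two second order equations for $u$}

The components of $k$ and the constants span a space of dimension $d+1$ closed under differentiation. We can thus take $k=\sum_{j=1}^d f_j(z)\xi_j$. Here the $f_j\neq1$ are distinct monomials $z^{n_j}\ee^{\lambda_jz}$, and the $\xi_j$ form a basis of $\kk\otimes\mathbb C$. In \eqref{main} we have
\[
Kku=\sum_{i,j}f_i'f_j\,\xi_i\xi_ju,
\]
while $KV_0$ and $U_z-U_0'$ are combinations of the $f_j'$. One of two alternatives holds.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item All $\lambda_j$ are real, and at least two of the $f_j$ are unbounded at the same end of the real line. Let $f_1$ grow fastest there, and $f_2$ next. The product $f_1'f_1$ dominates all other products and all $f_j'$. Among the rest, $f_1'f_2$ dominates everything except possibly $f_2'f_1$, and $f_2'f_1/(f_1'f_2)$ has a limit $\theta\in[0,1]$. Hence
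\begin{equation}\label{alta}
\xi_1^2u\in\spn u,\qquad (\xi_1\xi_2+\theta\,\xi_2\xi_1)u\in\spn u .
\end{equation}
The coefficients of $f_1,f_2$ in $k'=Lk+\mathrm{const}$ give $L\xi_1=\lambda_1\xi_1$ and $L\xi_2=\lambda_2\xi_2+\mu\xi_1$. Here $\lambda_2=\theta\lambda_1$. If $\lambda_1=0$, then $f_1=zf_2$ is a power of $z$ and $\mu\ne0$.

\item Either $d=2$ and $\lambda_1,\lambda_2$ are real with opposite signs, or there is a nonreal pair $\lambda_2=\bar\lambda_1$, $\xi_2=\bar\xi_1$. Then $\xi_1,\xi_2$ are eigenvectors of $L$. Each of the exponents $2\lambda_1$, $2\lambda_2$ occurs only once in \eqref{main}, so
\begin{equation}\label{altb}
\xi_1^2u\in\spn u,\qquad \xi_2^2u\in\spn u .
\end{equation}
For $d=2$ the same is true of $\lambda_1+\lambda_2$, and
\begin{equation}\label{mixed}
(\lambda_1\xi_1\xi_2+\lambda_2\xi_2\xi_1)u\in\spn u .
\end{equation}
\end{enumerate}
Below we rescale $\xi_1$ and $\xi_2$ freely.

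\subsection{Case 3a: $\xi_1$ and $\xi_2$ are translations}

\begin{enumerate}[label=\arabic*),leftmargin=*]
\item Alternative (a). Take $\xi_1=\pd_x$. Then $\nabla u_x=(c_1,c_2)u$, so $c_1u_y=c_2u_x$. As $u$ is not one-dimensional, $c_1=c_2=0$ and $u=\gamma x+v(y)$ with $\gamma v''\ne0$.

By \eqref{curl}, $b_x=-\lambda_1v'$ and $b_y$ is independent of $x$. Hence $\lambda_1=\lambda_2=0$ and $b=b_0+cv$ with $c\ne0$. If $d=3$, the terms of $b_\phi=-D_{L\pd_\phi}u$ linear in $x$ would make $v'$ constant. So $d=2$, and we obtain \eqref{nil}, that is, row 5.

\item Alternative (b), $d=2$. If $\lambda_1+\lambda_2\ne0$, all second derivatives of $u$ lie in $\spn u$, and $u$ is one-dimensional by the argument just used. So $L$ is traceless, and in suitable axes $\alpha'=n\beta$, $\beta'=l\alpha$ with $nl\ne0$. Then $b_x=lu_x$, $b_y=-nu_y$ and
\[
Kku=\alpha\beta\,(u_{xx}/l+u_{yy}/n)+(\alpha^2/n+\beta^2/l)\,u_{xy}.
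\]
The two functions of $z$ displayed here, together with $\alpha,\beta$, are independent.

If $n+l\ne0$, then $u_{xy}=0$, and we can write $u=\Phi_1'(x)+\Phi_2'(y)$, $b=l\Phi_1'-n\Phi_2'$. With constants absorbed in $\Phi_1,\Phi_2$,
\[
U=U_0-(n+l)(\beta\Phi_1+\alpha\Phi_2),\qquad \nabla V_0=-(n+l)\,u\,(l\Phi_1,n\Phi_2).
\]
The compatibility condition $l\Phi_1\Phi_2''=n\Phi_2\Phi_1''$ gives row 6. Conversely, these formulas solve \eqref{main} throughout row 6, since there $Kku=c\alpha\beta u$.

If $n+l=0$, then $L=lJ$, $b=lu+b_0$, and the traceless part of the Hessian of $u$ is $u$ times a constant matrix. After a rotation $u_{xy}=0$ and $u_{xx}-u_{yy}=c_1u$. For $c_1=0$ we get row 7 with $\omega=0$. Let $c_1\ne0$. We have $\nabla V_0=-u(lb_0\q+\mathrm{const})$, so $b_0\ne0$ would make $u$ radial about some point. Together with $u_{xy}=0$ this would give $c_1=0$. Hence $b_0=0$, and we are again in row 6.

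\item Alternative (b), $d=3$. Here $\xi_2=\bar\xi_1$ and $\xi_1^2u=cu$. Write $L\pd_\phi=\lambda\pd_\phi+e$ with $e$ a translation, so that
\begin{equation}\label{rot}
b_\phi=\lambda(E+2)u-D_eu .
\end{equation}
If $c\ne0$, then $u$ is a combination of four exponentials $\ee^{\nu\cdot\q}$, where each vector $\nu\neq0$ is real or purely imaginary. By \eqref{curl}, so is $b-b_0$. The linear forms $\nu\cdot J\q$ and $\nu\cdot\q$ are independent, so \eqref{rot} forces $b=b_0$. Then \eqref{curl} makes $u$ constant, which is excluded.

Thus $c=0$, and after a translation $u=u_0+\q\cdot\Gamma\q$, where $\Gamma$ is definite and $\xi_1\cdot\Gamma\xi_1=0$. By \eqref{curl}, $b-b_0$ is a quadratic form. The linear terms and the angular mean of \eqref{rot} give $e=0$ and $\lambda=0$, so $b=b_0+b_2r^2$. Now \eqref{curl} gives $b_2\xi_1=-\lambda_1\Gamma J\xi_1$, whence $J\xi_1\cdot\Gamma J\xi_1=0$. Adding $\xi_1\cdot\Gamma\xi_1=0$ we get $(\operatorname{tr}\Gamma)\,\xi_1\cdot\xi_1=0$. So $\xi_1$ is isotropic, $\Gamma$ is scalar, and $L=lJ$ on translations. This is row 7.

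Conversely, in row 7 we have $U_z=U_0'-lb_0\,t\cdot\q$ and $Kku=-2\gamma\omega\,t\cdot\q/l$. The radial function with $\nabla V_0=-(lb_0u+2\gamma\omega/l)\q$ solves \eqref{main}.
\end{enumerate}

\subsection{Case 3b: $\xi_1$ or $\xi_2$ is a rotation}

Put $w=x+\mathrm iy$ and $\bar w=x-\mathrm iy$, so that $\pd_x=\pd_w+\pd_{\bar w}$. We say that a function has weight $n$ if a power of $\pd_\phi-\mathrm in$ annihilates it. The operator $\pd_{\bar w}$ raises weights by one, and $\pd_w$ lowers them by one. If $u_{\phi\phi}=-n^2u$ with $\operatorname{Re}n\ge0$ and $n\ne0$, we write $u=u_++u_-$ with weights $\pm n$.

\begin{enumerate}[label=\arabic*),leftmargin=*]
\item Alternative (a), $\xi_1=\pd_x$, $\xi_2=\pd_\phi$. Equations \eqref{alta} read
\[
u_{xx}=c_1u,\qquad (1+\theta)\pd_\phi u_x+u_y=c_2u .
\]
Applying $\pd_x^2-c_1$ to the second gives $c_1u_y=0$, so $c_1=0$. Hence $u=g_0(y)+xg(y)$, with $g_0'=c_2g_0$ and $g'=\nu g$, where $\nu=c_2/(2+\theta)$. As $u$ is not one-dimensional, $\nu g\ne0$.

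By \eqref{curl}, $b_x=-\lambda_1u_y$ and $b_\phi=\lambda_2(E+2)u-\mu u_y$. The terms in $x^3$ give $\lambda_1=0$. It follows that $\lambda_2=0$, $\mu\ne0$, $g_0=0$ and $b=b_0-\mu g$. If $d=3$, the equation $b_y=-D_{L\pd_y}u$ gives $L\pd_y=-\mu\nu\pd_y$, so $f_3$ is an exponential.

For $d=2$ and $d=3$ alike, the part of $K$ polynomial in $z$ is thus a nonzero multiple of $\pd_\phi+\mu z\pd_x$. The coefficients of $1$ and $z$ in \eqref{main} show that $V_{0\phi}/x$ depends only on $y$, and that $V_{0x}=c_3u_{\phi\phi}+c_4u$ with $c_3\ne0$. Then $V_{0x}=c_3\nu^2x^3g+x(\cdots)$, where the dots depend only on $y$. So $V_{0y}=(V_{0\phi}+yV_{0x})/x$ is quadratic in $x$, whereas $V_{0xy}$ is cubic. There is no solution.

\item Alternative (a), $\xi_1=\pd_\phi$, $\xi_2=\pd_x+\kappa\pd_\phi$. Now $u_{\phi\phi}=-n^2u$ and $(\pd_\phi\pd_x+\theta\pd_x\pd_\phi)u=cu$. If $n=0$, the components of weight $\pm1$ make $u$ constant. Otherwise the components of weight $\pm(n+1)$ give $\pd_{\bar w}u_+=\pd_wu_-=0$, since $n+1+\theta n\ne0$. So $u=C_+w^n+C_-\bar w^n$.

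By homogeneity, either $n=1$, which makes $u$ linear, or $n=1/(1+\theta)\in[\frac12,1)$. In the latter case write $u+\mathrm i\tilde u=Cw^n$ with $\tilde u$ real. Equation \eqref{curl} for $\xi_1$ gives $b=\lambda_1\frac{n+2}n\tilde u+b_0(r)$. For $\xi_2$ it then gives
\[
\Big(\lambda_1\frac{n+2}n-\lambda_2\Big)\tilde u_x+b_0'\cos\phi+\big(\kappa(\lambda_1-\lambda_2)-\mu\big)(n+2)u=0 .
\]
By weight and degree the three terms vanish separately. Since $\lambda_2=\theta\lambda_1$, we get $\lambda_1=\lambda_2=\mu=0$, which is impossible.

\item Alternative (b). After a translation, complex if necessary, $\xi_1=\pd_\phi$ and $\xi_2=\pd_x+\kappa\pd_\phi$. For a conjugate pair this is possible because the difference of the two normalized rotations is a purely imaginary translation. Equations \eqref{altb} become
\[
u_{\phi\phi}=-n^2u,\qquad u_{xx}+\kappa(\pd_\phi\pd_x+\pd_x\pd_\phi)u=cu .
\]
The components of weight $\pm(n+2)$ give $\pd_{\bar w}^2u_+=\pd_w^2u_-=0$. For $n=0$ both equations hold for $u$ itself. Hence $u\in\spn{w^n,\bar w^n,r^2w^n,r^2\bar w^n}$.

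Comparing degrees, each homogeneous component $v$ of $u$ satisfies $v_{xx}=0$ and $\kappa(\pd_\phi\pd_x+\pd_x\pd_\phi)v=0$. Write $v=C_1y^j+C_2xy^{j-1}$. The terms in $x^2$ and $x^3$ of $v_{\phi\phi}=-n^2v$ give $C_1j(j-1)=C_2(j-1)(j-2)=0$. As $u$ is not affine, we conclude that $u=\gamma xy$ and $\kappa=0$.

Thus $\xi_2\neq\bar\xi_1$, so the pair is real and $d=2$. Equation \eqref{mixed} gives $\lambda_1=-2\lambda_2$, and \eqref{curl} determines $b$. This is row 11. It has the solution
\begin{align*}
U&=\alpha y\big[\tfrac12\gamma\lambda(x^2+3y^2)+b_0\big]-\tfrac18\omega r^2\big[\gamma\lambda(x^2+9y^2)+4b_0\big]+\frac{\omega^2}{2\lambda^2},\\
V_0&=-\tfrac18\gamma\lambda y^2r^2\big[\gamma\lambda(x^2+5y^2)+4b_0\big].
\end{align*}
\end{enumerate}

\section{Solutions for Case 4: $K'$ is not a linear function of $K$}\label{S4}

The span of the pairs $(K(z),K'(z))$ in $\kk\times\kk$ is not a graph, so it contains a pair $(0,\eta)$ with $\eta\ne0$. By \eqref{curl}, $D_\eta u=0$. Since $u$ is not one-dimensional, $D_eu\ne0$ for every nonzero translation $e$. We may therefore take $\eta=\pd_\phi\in\kk$, so that $u=\tau(\phi)/r^2$. After a rotation also $\pd_x\in\kk$.

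Equation \eqref{curl} reads $\omega b_\phi+t\cdot\nabla b=-D_{t'}u$. Hence $t'$ is a linear function of $K$, and consequently
\begin{equation}\label{indep}
\omega'\notin\spn{\alpha,\beta,\omega}.
\end{equation}
Moreover $\xi b$ is homogeneous of degree $-3$ for every $\xi\in\kk$. From $xb_y=b_\phi+yb_x$ we see that $b$ is a constant plus terms of degrees $-2$ and $-3$. The first of these terms is radial, and the second is invariant under the translations in $\kk$. Thus
\[
b=b_0+b_2/r^2+b_3/y^3,\qquad b_3=0\ \text{ if } d=3 .
\]
We can now compare terms of equal degree in \eqref{main}, counting $\log r$ as a term of degree zero. The lowest degree is $-4$. If $b_3=0$, the only term of that degree is $Q(t,\tilde t)$, where $Q$ is the Hessian of $u$ and $\tilde t'=t$.

\begin{enumerate}[label=\arabic*),leftmargin=*]
\item $d=3$. The terms of $V_{0x}$ and $V_{0y}$ have degree at least $-4$, so those of $V_{0\phi}$ have degree at least $-3$. Hence $Q(t,\tilde t)$ is linear in $t$, and $Q(\tilde t,\tilde t)$ is affine in $\tilde t$. The curve $\tilde t$ is not a straight line, so it lies on at most one conic. Therefore $Q=g(x,y)N$ with a constant matrix $N$.

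If $N$ is invertible, symmetry of the third derivatives makes $g$ constant, and $g=0$ by homogeneity. If $N$ is singular, $u$ is one-dimensional. There is no solution.

\item $d=2$. Here $\beta=0$ and $\alpha'=l\omega+\lambda\alpha$, and \eqref{curl} gives
\[
lu_y=3b_3x/y^4,\qquad \lambda u_y=2b_2x/r^4 .
\]
If $l\ne0$, then $\lambda=b_2=0$ and $u=\gamma x/y^3+c/x^2$. Lemma~\ref{pole} gives $c=0$.

If $l=0$, then $b_3=0$, and the term of degree $-4$ is $\alpha au_{xx}$. For $u_{xx}\ne0$ we would have $\spn{\alpha,\omega}=\spn{\alpha,\alpha a}$. This space is closed under differentiation, contrary to \eqref{indep}. Hence $u=\gamma x/y^3+c/y^2$, and again $\lambda=b_2=0$. The coefficient of $y^{-3}$ in \eqref{main} is $-2c\alpha\Omega$. As $\Omega\notin\spn{1,\omega}$ by \eqref{indep}, we get $c=0$.
\end{enumerate}

We are left with $u=\gamma x/y^3$, $b=b_0-l\gamma/y^3$ and $\alpha'=l\omega$. The term of degree zero in \eqref{main} is $-\frac12b_0\omega'r^2u$, so $b_0=0$ by \eqref{indep}. Then
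\[
U=\gamma\,\frac{\omega'x^2+l\alpha}{2y^2}-\frac{l\gamma\omega}{y}+U_0,
\]
and \eqref{main} becomes
\[
\frac{\alpha V_{0x}+\omega V_{0\phi}}{\gamma x}=\frac{(\gamma\omega''+24\omega\Omega)x^2+\gamma l^2\omega}{2y^5}-\frac{\gamma l\omega'+6\alpha\Omega+3a\omega}{y^4}+\frac{U_0'+8\omega\Omega}{y^3}.
\]
We need $\gamma\omega''+24\omega\Omega=c_1\alpha+c_2\omega$ and $\gamma l\omega'+6\alpha\Omega+3a\omega=c_3\alpha+c_4\omega$. The condition $V_{0xy}=V_{0yx}$ can then be met exactly when $c_1=0$ and $c_2=4c_3$. The constants of integration in $\Omega$ and $a$ remove $c_3$ and $c_4$. The problem is thus equivalent to
\begin{equation}\label{last}
\gamma\Omega'''+24\Omega\Omega'=0,\qquad \gamma l\Omega''+6\alpha\Omega+3a\Omega'=0 .
\end{equation}
If $l=0$, a shift of $z$ gives $a=\alpha z$, and then $\Omega=-\gamma/(2z^2)$. This belongs to row 12.

If $l\ne0$, write $\alpha=l(\Omega+\delta)$. Equations \eqref{last} become
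\[
\gamma\Omega'^2=-8\Omega^3+2c_1\Omega+c_2,\qquad a=l\,\frac{6\Omega^2-6\delta\Omega-c_1}{3\Omega'} .
\]
The only remaining condition is $a'=\alpha$, which is the identity
\[
(c_1-12\Omega^2)(6\Omega^2-6\delta\Omega-c_1)=9(\Omega-\delta)(-8\Omega^3+2c_1\Omega+c_2).
\]
It holds exactly when $3c_2=4\delta c_1$ and $c_1(c_1-12\delta^2)=0$. For $c_1=0$ we obtain row 12. For $c_1=12\delta^2$ we obtain row 13, with $\Theta=\Omega+\delta$ and $c=3\delta$. This completes the proof of Theorem~\ref{T1}. \qed

\section{Involution of two integrals of the cylindrical type}

We now add the integral $X_1$, without assuming that it commutes with $X_2$.

\begin{theorem}\label{T2}
Let $B\not\equiv0$, $W$ and the coefficients $s_i,m_i$ of two integrals $X_1,X_2$ be real analytic and single valued on a domain $r_1<r<r_2$, $z_1<z<z_2$. If $B$ is not constant, then $\{X_1,X_2\}=0$. If $B$ is constant, the same holds after a first order integral is subtracted from $X_2$.
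\end{theorem}

\subsection{Reduction to functions of one variable}

The first equation in \eqref{det} for $X_1$ gives, with $R=\psi(\phi)+z\chi(\phi)$ (cf.\ \cite{HKMS}),
\begin{gather*}
s_1=R_\phi\pd_r-\big(g(r,z)+R/r\big)\pd_\phi+\big(\tau(\phi)-r\chi'\big)\pd_z,\\
B_{r\phi}=g_r-(R+R_{\phi\phi})/r^2,\qquad B_{\phi z}=\tau'/r^2-g_z-(\chi+\chi'')/r .
\end{gather*}
The functions $\psi,\chi,\tau$ are periodic, and constants in $\psi,\chi$ can be absorbed in $g$. On the other hand, \eqref{B} gives $B_{r\phi}=r(b+2\omega)$ and $B_{\phi z}=u_\phi-r^2\omega'-t'\cdot J\q$. We compare the two sets of formulas and use that $u_\phi$ has zero mean. With $\Psi=\psi+\psi''$ and constant vectors $t_0,t_1$ we find
\begin{gather*}
\chi+\chi''=0,\qquad g=r^2\omega+\rho(r),\qquad t=t_0+zt_1,\\
b=\rho'/r-\Psi/r^3,\qquad u=\sigma(r)+\tau/r^2+t_1\cdot\q .
\end{gather*}
Thus $B_{r\phi}=rB^z$, $B_{\phi z}=\tau'/r^2-r^2\omega'$ and $h:=B_{rz}=\sigma'-2\tau/r^3$. For $\chi=0$ and $t=0$ these are, up to normalization, the five auxiliary functions of \cite{FSW}.

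We use three compatibility conditions. The first is \eqref{curl}, and the second is $m_{1,rz}=m_{1,zr}$. The third equates the value of $W_{\phi z}$ from \eqref{NF}--\eqref{red} with the one from $m_{1,\phi z}=m_{1,z\phi}$. They read
\begin{gather}
t\cdot\nabla b+Jt_1\cdot\nabla\Big(\sigma+\frac{\tau}{r^2}\Big)=\frac{\omega\Psi'}{r^3}+\omega'\Big(\frac{(r^2\sigma)'}{r}+3t_1\cdot\q\Big),\label{cA}\\
R_\phi h_r+3R\tau'/r^4-\tau'(\rho/r^2)'+R_{\phi\phi}\omega'=\chi B^z,\label{cB}\\
\begin{split}
&(B^zt_1+\omega't)\cdot\q-\omega''r^2(\sigma+t_1\cdot\q)-\pd_\phi(t\cdot\nabla u)\\
&\qquad=\frac{R_{\phi\phi}h}{r^2}-\frac{3R_\phi\tau'+(r\rho+R)\tau''}{r^5}-\frac{R_\phi\omega'+\chi'B^z}{r}+r\chi'\omega''.
\end{split}\label{cC}
\end{gather}

\subsection{Elimination of $\chi$}

Suppose $\chi\ne0$. Applying $\pd_r\pd_z$ to \eqref{cB} gives $2\chi'\tau+\chi\tau'=2c\chi'$ and $\sigma'''=24c/r^5$. So $\chi^2(\tau-c)$ is constant. Since $\chi$ has a zero, $\tau=c$, and $h_r$ is constant.

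Now \eqref{cB} shows that $B^z$ is independent of $r$. Hence $\Psi$ and $b$ are constant, and after a shift of $z$ we have $R=z\chi+\kappa\chi'$. Equation \eqref{cB} splits into $zh_r=\kappa\omega'$ and $b+2\omega=-\kappa h_r-z\omega'$. The second gives $\omega'=c_1/z^3$, and the first then gives $h_r=0$.

The terms in $r^{-2}$ of \eqref{cC} give $h=0$. If $c_1\ne0$, the terms in $r^3$ give $t_1=0$, and those in $r$ give $\omega'\,t_0\cdot\q=r\chi'\omega''$. This is impossible, because $\omega''/\omega'$ is not constant. So $c_1=0$, and $B=0$. This contradiction proves that $\chi=0$.

\subsection{Elimination of $t$}\label{St}

We need an elementary fact. Let $f(\phi)$ be smooth and periodic, let $n\in\{2,3\}$, and let $e\ne0$ be a constant vector. \emph{If $e\cdot\nabla(f/r^n)$ has no Fourier modes of order $\ge2$, then $f$ is constant.} Indeed, for $e=(1,0)$ the hypothesis reads $nf\cos\phi+f'\sin\phi=c_0+c_1\cos\phi+c_2\sin\phi$, that is,
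\[
\big((f-c_1/n)\sin^n\phi\big)'=c_0\sin^{n-1}\phi+c_2\sin^n\phi .
\]
Integration over $[0,\pi]$ and $[\pi,2\pi]$ gives $c_0=c_2=0$, and then $f=c_1/n$.

Suppose $t\not\equiv0$. Take \eqref{cA} if $t_1=0$, and its $z$-derivative otherwise. In the modes of order $\ge2$, the only term of degree $-4$ is a directional derivative of $\Psi/r^3$. So $\Psi$ is constant, and we may take $\Psi=0$. The first modes then give $b=b_0+b_2r^2$, where $b_2=0$ if $t_1=0$, and $2b_2=3\omega''$ otherwise.

In particular $\rho$ is an even polynomial. In the modes of order $\ge2$ of \eqref{cC}, the only term of degree $-3$ is therefore $\pd_\phi\big(t\cdot\nabla(\tau/r^2)\big)$. So $\tau$ is constant.

The right side of \eqref{cC} now vanishes. This is clear if $\psi=0$. If $\psi\ne0$, then \eqref{cB} gives $h_r=\omega'=0$, and the term in $r^{-2}$ of \eqref{cC} gives $h=0$. The first modes of \eqref{cA} and \eqref{cC} thus read
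\[
2b_2t-3\omega't_1+\frac hrJt_1=0,\qquad (B^z-\omega''r^2)t_1+\omega't+\frac hrJt=0 .
\]
If $t_1\ne0$, the first equation makes $h/r$ constant, and the second gives $b_2=\omega''$. Hence $b_2=0$, then $\omega'=h=0$, and finally $B^z=0$. This contradicts $B\not\equiv0$. So $t_1=0$, and the second equation gives $\omega'=h=0$. We have shown that \emph{$t\not\equiv0$ implies that $t_1=0$ and $B$ is constant}.

If $B$ is constant, the form of $B_{\phi z}$ shows that it is parallel to the axis. Then $K$ and $u$ are constant, so $s_2$ is a Killing vector with $s_2W=0$ and $\iota_{s_2}B$ exact. It defines a first order integral, which we subtract from $X_2$. From now on $t=0$, and either $B$ is not constant or $s_2=0$.

\subsection{Vanishing of the bracket}

For $\chi=0$ and $t=0$ the quadratic part of $Y=\{X_1,X_2\}$ is $(\tau'/r^2-r^2\omega'-B_{\phi z})p_\phi^Ap_z^A=0$. Using \eqref{det} for $\dd m_1$ and $\dd m_2$ we obtain
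\[
Y=-\zeta\cdot p^A+B(s_1,s_2)+r^2\omega W_\phi-\tau W_z,\qquad \zeta=[s_1,s_2],
\]
where
\[
\zeta^r=-\omega\psi'',\qquad \zeta^\phi=\omega\psi'/r-r^2\sigma\omega',\qquad \zeta^z=-\psi'h+(\rho+\psi/r)\tau'/r^2 .
\]
Since $Y$ is an integral, $\zeta$ is a Killing vector preserving $B$. If $s_2=0$, then $\zeta=0$. If $B$ is not constant, Section~\ref{St} applied to the integral $X_2+Y$ gives $\zeta^r=0$.

In both cases $\omega\psi'=0$ by periodicity, and $\zeta^\phi$, $\zeta^z$ are constants. The angular mean of $\zeta^z$ is a multiple of $r^{-3}$, so $\zeta^z=0$. If also $\zeta^\phi=0$, then $Y$ is constant, and it suffices to show that its mean vanishes.

\begin{enumerate}[label=\arabic*),leftmargin=*]
\item $\omega\not\equiv0$. We may take $\psi=0$, and then $\rho\tau'=0$. The equations $s_1W=s_2W=0$ form a linear system for $W_\phi,W_z$ with determinant $\Delta=r^2\omega\sigma+\rho u$. Moreover
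\[
Y=r^2\sigma\omega'\,p_\phi^A+B_{\phi z}\Delta-\rho W_\phi .
\]
\begin{itemize}
\item If $\omega'=0$, then $Y=\omega\sigma\tau'-\rho W_\phi$ has zero mean.
\item If $\omega'\tau'\not\equiv0$, then $\rho=0$. The field is not rotationally invariant, so $\zeta^\phi=0$. Hence $\sigma=0$ and $Y=0$.
\item If $\omega'\not\equiv0$ and $\tau'=0$, then \eqref{NF}--\eqref{red} give $W_{rz}=-r\omega'(b+2\omega)\not\equiv0$. Hence $\Delta=0$, which implies $\sigma=0$. So $Y=-\rho W_\phi$ has zero mean.
\end{itemize}

\item $\omega=0$, $u\not\equiv0$. Then $\zeta=0$, and $s_2W=0$ gives $W_z=0$. So $Y=B(s_1,s_2)=u\zeta^z=0$.

\item $\omega=u=0$. From $s_1W=0$ we get $Y=\psi'W_r-(\rho+\psi/r)W_\phi$. Its mean is $-M_r-M/r$, where $M$ is the mean of $\psi W_\phi$. The condition $m_{1,r\phi}=m_{1,\phi r}$ reads
\[
(r^2W_\phi)_r=\pd_\phi\big((r\rho+\psi)b\big)-\psi'(rb)_r .
\]
Multiply it by $\psi$ and average. As $\psi\psi'$ and $\psi\Psi'$ have zero mean, we get $(r^2M)_r=c/r^3$. Thus the constant $Y$ lies in $\spn{r^{-3},r^{-5}}$, and it vanishes.
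\end{enumerate}
This proves Theorem~\ref{T2}. \qed

\medskip
Single-valuedness cannot be dropped. For $A=c\phi\,\dd z$ and $W=W(r)$, the functions $I_1=p_\phi^A+cz$ and $I_2=p_z^A-c\phi$ are local integrals with $\{I_1,I_2\}=c$. For $c\neq0$ their squares are of the cylindrical type and do not commute.

\section{Conclusions}

Let us collect the results.
\begin{enumerate}
\item A single integral $\frac12(p_z^A)^2+\cdots$ already restricts the Hamiltonian to families I--IV and the thirteen rows of Table~\ref{tab}. The magnetic field is given by \eqref{B}, and the potential by \eqref{NF} and \eqref{red}. Each row of the table involves only finitely many constants.

\item The systems of \cite{FSW} have $t=0$, so they lie in families I--IV. Family III reproduces the elliptic systems of \cite{DGRW} and \cite{FSW}. Row 8 contains integrable systems found in \cite{KMS,HKMS}, and row 1 contains the helical undulator studied in \cite{KMS}. The Cartesian systems of \cite{Zhalij} necessarily appear in the list as well. To our knowledge, rows 2, 9 and 11--13 are new.

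\item Theorem~\ref{T1} holds unchanged in quantum mechanics with Weyl ordering. Indeed, $H$ and $X_2$ are quadratic in the momenta with constant leading coefficients, so their Moyal bracket equals their Poisson bracket.

\item By Theorem~\ref{T2}, the involution hypothesis of \cite{FSW} can be removed for analytic single valued integrals without producing any further Hamiltonian.
\end{enumerate}

Two questions are not settled here. We have not determined which members of the list possess a third commuting integral; for families I and II this includes the open planar problem of \cite{EM}. Nor have we classified the systems that admit $X_1$ alone.

\begin{thebibliography}{99}
\bibitem{MSVW} A. A. Makarov, J. A. Smorodinsky, Kh. Valiev and P. Winternitz, A systematic search for nonrelativistic systems with dynamical symmetries, \emph{Nuovo Cimento A} \textbf{52} (1967) 1061.
\bibitem{MPW} W. Miller Jr, S. Post and P. Winternitz, Classical and quantum superintegrability with applications, \emph{J. Phys. A} \textbf{46} (2013) 423001.
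\bibitem{Snobl} L. \v{S}nobl, On the incompleteness of the classification of quadratically integrable Hamiltonian systems in the three-dimensional Euclidean space, \emph{J. Phys. A} \textbf{58} (2025) 115203.
\bibitem{DGRW} B. Dorizzi, B. Grammaticos, A. Ramani and P. Winternitz, Integrable Hamiltonian systems with velocity-dependent potentials, \emph{J. Math. Phys.} \textbf{26} (1985) 3070.
\bibitem{McW} E. McSween and P. Winternitz, Integrable and superintegrable Hamiltonian systems in magnetic fields, \emph{J. Math. Phys.} \textbf{41} (2000) 2957.
\bibitem{EM} T. Ekelchik and A. Marchesiello, Superintegrable 2D systems in magnetic fields with a parabolic type integral, \emph{Open Commun. Nonlinear Math. Phys.} \textbf{6} (2026), arXiv:2604.20465.
\bibitem{Zhalij} A. Zhalij, Quantum integrable systems in three-dimensional magnetic fields: the Cartesian case, \emph{J. Phys.: Conf. Ser.} \textbf{621} (2015) 012019.
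\bibitem{FSW} F. Fournier, L. \v{S}nobl and P. Winternitz, Cylindrical type integrable classical systems in a magnetic field, \emph{J. Phys. A} \textbf{53} (2020) 085203, arXiv:1909.05307.
\bibitem{KS} O. Kub\r{u} and L. \v{S}nobl, Quantum cylindrical integrability in magnetic fields, arXiv:2210.03468.
\bibitem{KMS} O. Kub\r{u}, A. Marchesiello and L. \v{S}nobl, New classes of quadratically integrable systems in magnetic fields: the generalized cylindrical and spherical cases, \emph{Ann. Phys.} (2023), arXiv:2206.15305.
\bibitem{HKMS} M. F. Hoque, O. Kub\r{u}, A. Marchesiello and L. \v{S}nobl, New classes of quadratically integrable systems with velocity dependent potentials: non-subgroup type cases, \emph{Eur. Phys. J. Plus} (2023), arXiv:2309.12718.
\bibitem{KMS2} O. Kub\r{u}, A. Marchesiello and L. \v{S}nobl, Integrable systems in magnetic fields: the generalized parabolic cylindrical case, arXiv:2403.05267.
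\bibitem{MSW} A. Marchesiello, L. \v{S}nobl and P. Winternitz, Three-dimensional superintegrable systems in a static electromagnetic field, \emph{J. Phys. A} \textbf{48} (2015) 395206.
\end{thebibliography}

\end{document}
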